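\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bE}{\bm{\mathcal{E}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\begin{center}
{\Large\bf Coherent dileptons from nuclear stopping:\\
bremsstrahlung of meson fields and its\\ interference with photon fusion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate the coherent production of lepton pairs in a collision of
ultrarelativistic nuclei for an arbitrary history of longitudinal stopping.
For monotonic deceleration the bremsstrahlung yield has a sharp upper bound,
set by the rapidity loss. This yield is only part of the effect of stopping,
because bremsstrahlung interferes with the fusion of the incoming Coulomb
fields. We derive the complete distribution, for any impact parameter and
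lepton mass, to leading power in $1/MR$, where $M$ is the pair mass and $R$
the nuclear radius. The interference term is odd in the lepton charges and
linear in the stopping current. For thin nuclei it obeys a sum rule fixed by
the net-charge rapidity distribution, whatever the deceleration law and the
masses and widths of the vector mesons. Its dependence on mass and rapidity
determines the space--time current. Closed formulae are given for Gaussian
nuclei.
\end{abstract}

Nuclei that slow down in a collision radiate their vector meson fields.
Mishustin, Satarov, St\"ocker and Greiner~\cite{M1,M2} calculated the
dileptons from virtual $\omega$ mesons emitted in this way. With one assumed
trajectory they obtained about a third of the CERES yield~\cite{CERES} at
$M=0.4$--$0.6$~GeV. Jalilian-Marian and Koch~\cite{JK} normalized the source
to the electric charge, used another trajectory, and found a yield two orders
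of magnitude below the data. Real-photon bremsstrahlung has since been studied
as a probe of stopping~\cite{KW,PW}. In all these works the signal is
quadratic in the current and must be separated from other sources.

Another coherent process, $\gamma\gamma\to l^+l^-$, has now been observed in
hadronic collisions of nuclei~\cite{exp}. It is calculated from the fields of
undisturbed nuclei~\cite{Vid,LZZ} and added incoherently to the hadronic
sources~\cite{KG}. Meier et al.~\cite{Meier} compared its cross section with
that of bremsstrahlung pairs. It is well known that one- and two-photon
amplitudes interfere to give a charge asymmetry, for instance in $e^+e^-$
collisions~\cite{GSS} and in timelike Compton scattering~\cite{BDP}. A related
effect has been studied for photoproduced $\rho$ mesons in ultraperipheral
collisions~\cite{Corey}. To our knowledge the idea has not been applied to the
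current of nuclear stopping.

Below we first remove the assumption of a particular trajectory and find the
full range of possible bremsstrahlung yields. We then derive the complete
coherent distribution, Eq.~(\ref{main}). Its first term contains the direct
dileptons of Refs.~\cite{M1,M2,JK}, and its last term is the known photon
fusion. The middle term is new. It leads to the sum rule~(\ref{sumobs}) and
the inversion formula~(\ref{inv}).

\section*{1.~Formulation of the model}

Two equal nuclei $(A,Z)$ collide at impact parameter $b$ with c.m.\ rapidities
$\pm y_0$ and Lorentz factor $\gamma_L=\cosh y_0$. Their centres cross the
plane $z=0$ at $t=0$. We put $\hbar=c=1$, $e^2=4\pi\alpha$ and
$f(p)=\int\dd^4x\,e^{ipx}f(x)$. The pair has rapidity $y$, transverse momentum
$\bm p_T$ and transverse mass $m_T=(M^2+p_T^2)^{1/2}$. The transverse position
is denoted by $\bm r$.

Leptons couple to the hadronic electromagnetic current $ej^\mu$. In a
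mean-field model with vector dominance this is proportional to the baryon
current $J^\mu$:
\begin{equation}\label{G}
j^\mu(p)=G(M)J^\mu(p),\qquad
G=G_0+\kappa\left[\frac{m_\omega^2}{m_\omega^2-M^2-iM\Gamma}-1\right].
\end{equation}
Here $\kappa=g_V/g_\omega$, $g_V$ is the $\omega NN$ coupling, and $g_\omega$
is defined by $\Gamma_{\omega\to ee}=4\pi\alpha^2m_\omega/3g_\omega^2$. The
direct channel of Ref.~\cite{M1} corresponds to $G_0=\kappa\simeq0.805$ and a
mass-dependent $\Gamma$. Ref.~\cite{JK} corresponds to $\kappa=0$ and
$G_0=Z/A$, the value of $G_0$ required by the nuclear charge. The explicit
form of $G$ will be used only in examples.

Let $K_y$ be the frame moving along the beam with rapidity $y$. Its time is
$t_y=t\cosh y-z\sinh y$. In this frame we define the real function
$I_y(t_y,\bm r)=\int\dd z\,j^3$ and the amplitude
\begin{equation}\label{B}
\B(m_T,y,\bm r)=\int e^{im_Tt_y}\,\dd I_y(t_y,\bm r).
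\end{equation}
We assume that $I_y$ has finite total variation in time. A tilde will denote
the transform $\int\dd^2r\,e^{-i\bm p_T\cdot\bm r}$. Integration by parts
gives $j^3(p)=i\tilde\B/m_T$ in $K_y$. For longitudinal motion, current
conservation gives $j^0(p)=0$ in this frame, so $\B$ describes the radiating
current completely.

Now let each baryon $k$ move at fixed $\bm r_k$ with its own time-dependent
rapidity $\xi_k$. This allows any compression and any dependence of the
stopping on position. The velocity in $K_y$ is $\tanh(\xi_k-y)$. As in
classical electrodynamics~\cite{Jackson}, we obtain
\begin{equation}\label{a}
\tilde\B=G\,\tilde a,\qquad
a=\sum_k\delta^2(\bm r-\bm r_k)\int e^{im_Tt_y}\,\dd\tanh(\xi_k-y).
\end{equation}
The sum stands for an integral over the smooth nuclear densities. The meson
source function of Ref.~\cite{M1} becomes
$S=g_V^2|\tilde a|^2/16\pi^3m_T^2$. Coherent pairs have $p_T\sim1/R\ll M$, so
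from now on we set $m_T=M$ and $\B=Ga$.

The rigid-nucleus currents used earlier are not causal flows of this kind. In
Ref.~\cite{M1} a nucleus with centre $z(t)$ has its front edge at
$z+R\sqrt{1-\dot z^2}$. At 160~AGeV the parameters of that work give
$\dot z=0.735$ and $R\ddot z=-1.195$ at $t=0$. The edge then has velocity
$\dot z\,(1-R\ddot z/\sqrt{1-\dot z^2})\simeq2.0$, twice that of light. In
Ref.~\cite{JK} the charge density changes sign at a distance from the centre
equal to the inverse proper acceleration, which is 0.4--1.7~fm.

Suppose that the rapidities change monotonically, ending at values $\ge y_f$
for the projectile and $\le-y_f$ for the target. The modulus of each integral
in Eq.~(\ref{a}) is at most the total change of the velocity. Therefore
\begin{equation}\label{abound}
|a|\le T_p(\bm r)\Delta_++T_t(\bm r)\Delta_-,\qquad
\Delta_\pm=\tanh(y_0\mp y)-\tanh(y_f\mp y),
\end{equation}
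where $T_{p,t}$ are the thickness functions, normalized to $A$.

This bound is sharp at every given $M$ and $y$. Since $t_y$ grows without
limit along each world line, the phase $e^{iMt_y}$ takes all values on it.
Equality holds if each projectile baryon loses the rapidity $y_0-y_f$ abruptly
when the phase is $-1$, and each target baryon does so when it is $+1$.
Splitting each velocity change into two steps of opposite phase gives every
smaller value, down to zero. Thus the rapidity loss limits the yield but does
not determine it.

\section*{2.~The two coherent channels of dilepton production}

We work to leading power in $\epsilon=1/MR$, which is 0.06 for gold at
$M=0.5$~GeV. Each lepton is assumed to have a transverse mass of order $M$.
The energies $\omega_{1,2}=\frac12Me^{\pm y}$ are assumed to satisfy
$\omega_{1,2}\lesssim\gamma_L/R$, as in the equivalent photon approximation.

We split the electromagnetic potential into the potentials $\bm A_{1,2}$ of
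the undisturbed nuclei and the retarded potential $\delta\bm A$ of the change
in the current. Neither $\bm A_1$ nor $\bm A_2$ can create a pair alone,
because all its Fourier components are orthogonal to one timelike vector.

A pair is formed in a region of size $1/M$, where each vertex costs a factor
$e|\bm A|/M$. For $|\bm A_{1,2}|\sim Ze/R$ this factor is $Z\alpha\epsilon$.
The part of $\delta\bm A$ with frequencies of order $M$ describes a
longitudinal field of order $Ze/R^2$, by Gauss's law, and costs
$Z\alpha\epsilon^2$. Its transverse part builds up only over the formation
time $MR^2$, when the two field pulses have long separated. Hence there are
exactly two terms of the leading order $\epsilon^2$: one vertex with
$\delta\bm A$, and two vertices with $\bm A_1$ and $\bm A_2$. In both, the
transverse variation of the fields over the formation region can be neglected.

The outgoing leptons then cross the slowly varying field of the stopped
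charge. This effect is not power suppressed. It gives the usual eikonal
phase $\chi$, so the $S$-matrix element is
\begin{equation}\label{fact}
-i\int\dd^2r\;e^{-i\bm p_T\cdot\bm r}\,e^{i\chi(\bm r)}\,
[\mathcal M_1(\bm r)+\mathcal M_2(\bm r)].
\end{equation}
We need only three properties of $\chi$: it is real, it is independent of
spin, and it changes sign when the two lepton momenta are exchanged. Its size
is $\alpha\,\dd Q/\dd y$, where $Q$ is the net charge. A common phase for the
two terms presupposes that the rapidly varying part of the current lasts much
less than $R$. For a longer-lived source, such as a narrow $\omega$, the
formulae below hold to zeroth order in $\chi$.

In the pair rest frame let $\bm l$ be the direction of the negative lepton,
with angles $\theta,\phi$ about the beam axis. We introduce
\[
\mu=2m_l/M,\quad \beta^2=1-\mu^2,\quad D=1-\beta^2\cos^2\theta,\quad
\bm L=\bar u\bm\gamma v,\quad L_S=\bar uv .
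\]
The lepton has charge $-e$, and in the Lorenz gauge
$\delta A^\mu(p)=-ej^\mu(p)/M^2$. The bremsstrahlung amplitude is therefore
\begin{equation}\label{M1}
\mathcal M_1=-\frac{ie^2}{M^3}\,\B\,L^3 .
\end{equation}

The incoming fields are transverse pulses,
\[
\bm A_{1,2}=\int\frac{\dd\omega}{2\pi}\,e^{-i\omega(t\mp z)}\,
\frac{\bE_{1,2}(\omega,\bm r)}{i\omega}.
\]
Each $\bE$ is real and points away from the centre of its nucleus. At a
distance $\rho$ from that centre its magnitude is
\begin{equation}\label{E}
\E=Ze\int_0^\infty\frac{\dd k}{2\pi}\,k^2J_1(k\rho)\,
\frac{F\big(\sqrt{k^2+\omega^2/\gamma_L^2}\,\big)}{k^2+\omega^2/\gamma_L^2},
\end{equation}
where $F$ is the charge form factor. The integrals over $t$ and $z$ fix the
photon energies to be $\omega_{1,2}$ and give a Jacobian $1/2$. Since
$(i\omega_1)(i\omega_2)=-M^2/4$,
\begin{gather}\label{M2raw}
\mathcal M_2=-\frac{2e^2}{M^2}\,\E_1^i\E_2^j\,
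\bar u\,(\gamma^iP_1\gamma^j+\gamma^jP_2\gamma^i)\,v,\\
P_{1,2}=\frac{\bm\gamma\cdot(\beta\bm l\mp\hat{\bm z})-\mu}
{M(1\mp\beta\cos\theta)} .\nonumber
\end{gather}
Here $P_{1,2}$ are the lepton propagators $(\gamma q+m_l)/(q^2-m_l^2)$ at
$q=\frac12M(0,\beta\bm l\mp\hat{\bm z})$.

For the part symmetric in $i,j$ we use
\[
\tfrac12(\gamma^i\gamma^k\gamma^j+\gamma^j\gamma^k\gamma^i)=
\delta^{ij}\gamma^k-\delta^{ik}\gamma^j-\delta^{jk}\gamma^i .
\]
The terms with $\gamma^3$ cancel between the two diagrams. In the
antisymmetric part only the terms of $P_{1,2}$ with $\gamma^3$ and $\mu$
survive. The result is
\begin{equation}\label{M2}
\mathcal M_2=\frac{4e^2}{M^3}\left\{
\frac{\beta\,\bm w\cdot\bm L-\mu\,(\bE_1\cdot\bE_2)L_S}{D}
-(\bE_1\times\bE_2)_z\,L_P\right\},
\end{equation}
where
\begin{gather*}
\bm w=(\bm l\cdot\bE_1)\bE_2+(\bm l\cdot\bE_2)\bE_1-(\bE_1\cdot\bE_2)\bm l_T,\\
L_P=\bar u\gamma^1\gamma^2\left(\gamma^3-\mu\beta\cos\theta/D\right)v .
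\end{gather*}
The spin sums are
\begin{equation}\label{spin}
\begin{aligned}
\textstyle\sum L^aL^{b*}&=2M^2(\delta^{ab}-\beta^2l^al^b),&
\textstyle\sum L^aL_S^*&=-2M^2\mu\beta\,l^a,\\
\textstyle\sum|L_S|^2&=2M^2\beta^2,&
\textstyle\sum|L_P|^2&=2M^2\mu^2/D^2 .
\end{aligned}
\end{equation}
The first three are elementary traces. For the last, Dirac spinors built from
two-spinors $\zeta_\mp$ give $L_P=-i(M\mu/D)\,\zeta_-^\dagger\zeta_+$. This is
a spin singlet and does not interfere with the triplet amplitudes $\bm L$ and
$L_S$.

By Eq.~(\ref{spin}), the spin sum of $L^{3*}$ times the brace in
Eq.~(\ref{M2}) equals $2M^2\beta X\cos\theta$, with
\begin{equation}\label{X}
X=\frac{\mu^2\,\bE_1\cdot\bE_2-\beta^2\,\bm w\cdot\bm l}{D}
=\bE_1\cdot\bE_2-\frac{2\beta^2}{D}(\bm l\cdot\bE_1)(\bm l\cdot\bE_2).
\end{equation}
We square Eq.~(\ref{fact}) and multiply by the phase space
$\beta\,\dd^4p\,\dd\Omega/[32\pi^2(2\pi)^4]$. With primes referring to the
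point $\bm r'$,
\begin{gather}\label{two}
\frac{\dd N}{\dd^4p\,\dd\Omega}=\frac{\alpha^2\beta}{16\pi^4M^4}
\int\dd^2r\,\dd^2r'\,e^{-i\bm p_T\cdot(\bm r-\bm r')}e^{i(\chi-\chi')}H,\\
H=D\,\B\B'^*-4i\beta\cos\theta\,(\B X'-\B'^*X)+Y .\nonumber
\end{gather}
The photon fusion term $Y$ is real, symmetric in $\bm r,\bm r'$, and even in
$\bm l$. At $\bm r=\bm r'$, Eq.~(\ref{spin}) gives
\[
\frac Y{16}=\frac{\beta^2\bm w^2+\mu^2(\bE_1\cdot\bE_2)^2
+\mu^2(\bE_1\times\bE_2)^2}{D^2}-X^2=\frac{\E_1^2\E_2^2}{D}-X^2,
\]
where we used $\bm w^2=\E_1^2\E_2^2\sin^2\theta$ and
$D=\mu^2+\beta^2\sin^2\theta$.

Now write $\dd^4p=M\dd M\,\dd y\,\dd^2p_T$ and integrate over the coherent
peak in $\bm p_T$ at fixed $\bm l$. This sets $\bm r=\bm r'$, and the eikonal
phase drops out:
\begin{equation}\label{main}
\begin{split}
\frac{\dd N}{\dd M\,\dd y\,\dd\Omega}=\frac{\alpha^2\beta}{4\pi^2M^3}
\int\dd^2r\,\Big\{&D|\B|^2+8\beta\cos\theta\,X\,\im\B\\
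&+16\big(\E_1^2\E_2^2/D-X^2\big)\Big\}.
\end{split}
\end{equation}
This is the complete coherent distribution at leading power. The first term
has the angular dependence and normalization of the direct channel of
Ref.~\cite{M1}. The last is the Breit--Wheeler distribution for linearly
polarized photons with fluxes $\E^2/\pi\omega$. Both are even under the
exchange of the leptons, $\bm l\to-\bm l$, while the interference term is odd.

The odd term does not require the hadronic current to be classical. Keep the
incoming fields classical, let $j^\mu$ be the Heisenberg operator, and sum over
all hadronic final states at fixed $b$. By completeness the cross term contains
only the expectation value $\langle j^\mu\rangle$. The fluctuations, which
include thermal radiation and electromagnetic hadron decays, enter the squared
one-photon term, and this is even in $\bm l$.

The mean current may also have a transverse part, from flow or from
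photoproduction. It enters the amplitude through $\bm L_T$. By
Eq.~(\ref{spin}), its interference with $\mathcal M_2$ changes sign under
$\phi\to\phi+\pi$. Thus at leading power the charge-odd \emph{even} harmonics
in $\phi$ measure the mean longitudinal current, whatever the strong dynamics.

\section*{3.~Results}

We begin with the bremsstrahlung yield of $e^+e^-$ pairs at $b=0$. The first
term of Eq.~(\ref{main}) and Eq.~(\ref{abound}) give the sharp bound
\begin{equation}\label{bound}
\frac{\dd N_{\rm br}}{\dd M\,\dd y}\le
\frac{2\alpha^2|G|^2}{3\pi M^3}\,T_{AA}\,(\Delta_++\Delta_-)^2,\qquad
T_{AA}=\int\dd^2r\,T_p^2 .
\end{equation}
If no baryon reverses its direction, then $y_f\ge0$ and
$\Delta_++\Delta_-\le2$.

Consider a pseudorapidity window of width $\Delta\eta$ centred at $y_c$.
Neglecting $p_T$, both leptons fall inside it if $|\cos\theta|<\tanh h$, where
$h=\Delta\eta/2-|y-y_c|$. For a $\sin^2\theta$ distribution this has
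probability at most $3h/2$. Integrating over $y$ and dividing by $\Delta\eta$,
we find
\begin{equation}\label{ceres}
\frac{\dd^2N_{\rm br}}{\dd M\,\dd\eta}\le
\frac{\alpha^2|G|^2\,T_{AA}\,\Delta\eta}{\pi M^3}.
\end{equation}
A uniform gold nucleus with $R=6.52$~fm has
$T_{AA}=9A^2/8\pi R^2=12.7$~GeV$^2$. For the CERES window, $\Delta\eta=0.55$,
the limit at $M=0.5$~GeV is $9.5\cdot10^{-4}|G|^2$~GeV$^{-1}$. This is
$1.8\cdot10^{-3}$~GeV$^{-1}$ with the coupling of Ref.~\cite{M1} and
$1.5\cdot10^{-4}$~GeV$^{-1}$ with that of Ref.~\cite{JK}. These limits hold for
all monotonic histories without reversal.

We turn to the charge-odd term. For electrons
$X=-\E_1\E_2\cos(2\phi-\phi_1-\phi_2)$, where $\phi_{1,2}$ are the azimuths of
$\bE_{1,2}$. At $b\ne0$ the signal is therefore a modulation
$\cos\theta\cos2\phi$ relative to the reaction plane.

For muons a simple forward--backward asymmetry also appears, because the
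average of $X$ over $\phi$ is $\mu^2\bE_1\cdot\bE_2/D$. Let $N_F$ and $N_B$
count the pairs with $0<\cos\theta<c_0$ and $-c_0<\cos\theta<0$. At any $b$,
\begin{equation}\label{FB}
\frac{\dd(N_F-N_B)}{\dd M\,\dd y}=\frac{4\alpha^2\mu^2}{\pi M^3}
\ln\frac1{1-\beta^2c_0^2}\int\dd^2r\,(\bE_1\cdot\bE_2)\,\im\B .
\end{equation}

For electrons at $b=0$ one measures $\phi$ from $\bm p_T$ instead. The
transform of $\bm w$ is then
$-K[2(\bm l\cdot\hat{\bm p}_T)\hat{\bm p}_T-\bm l_T]$, with
\[
K=2\pi\int_0^\infty r\,\dd r\,J_2(p_Tr)\,\E_1\E_2 .
\]
Neglecting $\chi$, Eq.~(\ref{two}) becomes
\begin{equation}\label{central}
\begin{split}
\frac{\dd N}{\dd^4p\,\dd\Omega}=\frac{\alpha^2}{16\pi^4M^4}\Big\{&
|\tilde\B|^2\sin^2\theta+8K\,\im\tilde\B\,\cos\theta\cos2\phi\\
&+16K^2\big(\sin^{-2}\theta-\cos^22\phi\big)\Big\}.
\end{split}
\end{equation}
The last term reproduces the $\cos4\phi$ asymmetry found at $b=0$ in
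Ref.~\cite{LZZ}. To isolate the middle term we define $N_{\rm odd}$ by counting
the pairs with $|\cos\theta|<c_0$ with the weight
$\mathrm{sign}(\cos\theta\cos2\phi)$.

The Coulomb phase cannot imitate this signal. In Eq.~(\ref{two}), replace
$(\bm l,\bm p_T)$ by $(-\bm l,-\bm p_T)$ and interchange $\bm r$ and $\bm r'$.
Both exponentials are unchanged, $H$ turns into the same expression with
$\B\to\B^*$, and the weight changes sign. Hence $N_{\rm odd}=0$ for real $\B$,
to all orders in $\chi$. The corrections of first order in $\epsilon$ that
exist without stopping also drop out. They change the number of transverse
fields and gradients by one, so they are odd under $\phi\to\phi+\pi$.

All three observables measure
\[
\im\B=\int\sin(Mt)\,\dd I_y(t)
\]
with a known real weight in $\bm r$. We divide by $M$ and integrate from $M_0$
to $M_1$. The kernel becomes $\mathrm{Si}(M_1t)-\mathrm{Si}(M_0t)$, where Si is
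the sine integral. It is uniformly bounded, so the limit $M_1\to\infty$ may be
taken under the integral:
\begin{equation}\label{exact}
\frac2\pi\int_{M_0}^\infty\frac{\dd M}M\,\im\B=
\int\Big[\mathrm{sign}\,t-\frac2\pi\mathrm{Si}(M_0t)\Big]\dd I_y(t).
\end{equation}

Now take thin nuclei, $\gamma_L\to\infty$, as is appropriate at colliders. By
causality the current is disturbed only at $t\ge|z|$, so $\dd I_y=0$ for
$t_y<0$ in every frame $K_y$. For finite forces $I_y$ is continuous. At $M_0=0$
the right side of Eq.~(\ref{exact}) is then the total change of the current,
\begin{equation}\label{DI}
\Delta I_y(\bm r)=\int\dd\xi\,[n_f(\xi,\bm r)-n_i(\xi,\bm r)]\tanh(\xi-y).
\end{equation}
Here $n_i$ and $n_f$ are the net charges per unit area and rapidity before and
after the stopping. In the same limit the fields~(\ref{E}) do not depend on
$M$. The odd part $N^{(-)}$ of Eq.~(\ref{main}) for electrons thus obeys the
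sum rule
\begin{equation}\label{sumobs}
\int_0^\infty\dd M\,M^2\frac{\dd N^{(-)}}{\dd M\,\dd y\,\dd\Omega}
=\frac{\alpha^2}\pi\cos\theta\int\dd^2r\,X\,\Delta I_y .
\end{equation}
Neither the deceleration law nor any property of the vector mesons appears on
the right.

Eq.~(\ref{main}) describes the data only above some $M_0\gg1/R$, and
Eq.~(\ref{exact}) gives the effect of this cut. Since
$|\mathrm{Si}(x)|\le|x|$, the cut changes $\Delta I_y$ by at most
$(2M_0/\pi)\int t\,|\dd I_y|$. This is small when the current settles in a time
well below $1/M_0$. Late changes of the current enter with a weight of modulus
at most $4/(\pi M_0t)$. The truncated sum rule therefore measures the charge
distribution left by the initial stopping.

The mass dependence gives the time dependence as well. For $t,t'>0$ the
integral $\frac2\pi\int_0^\infty\dd M\,M^{-1}(1-\cos Mt)\sin Mt'$ equals 1 if
$t'<t$ and 0 if $t'>t$. The same limiting argument yields
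\begin{equation}\label{inv}
\delta I_y(t)\equiv I_y(t)-I_y(-\infty)=
\frac2\pi\int_0^\infty\frac{\dd M}M\,(1-\cos Mt)\,\im\B .
\end{equation}

For longitudinal motion this fixes the whole current. Its change can be written
as $\delta j^0=\partial_z\Phi$, $\delta j^3=-\partial_t\Phi$. Here $\Phi$ is
bounded, is a scalar under longitudinal boosts, and vanishes outside $t\ge|z|$.
In $K_y$ we have $\delta I_y=-\partial_t\int\dd z\,\Phi$. Hence, for $s>0$,
\begin{equation}\label{lap}
\int_0^\infty\!\dd t\,e^{-st}\,\delta I_y(t)=-s\int\dd t\,\dd z\,\Phi\,
\exp\Big[-\frac s2e^{y}(t-z)-\frac s2e^{-y}(t+z)\Big].
\end{equation}
The integral on the right is the two-dimensional Laplace transform of $\Phi$ in
$t\pm z$. Its arguments cover the positive quadrant as $s$ and $y$ vary, so it
determines $\Phi$ uniquely. At $b=0$ the dependence on $\bm r$ follows from the
$p_T$ dependence in Eq.~(\ref{central}). If $I_y$ is constant after a finite
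time, $\im\B$ is entire in $M$. The Laplace transform is analytic in $y$, so
any open region of $(M,y)$ then suffices in principle, although such a
continuation is unstable.

As an explicit case take thin Gaussian nuclei at $b=0$, with
$F(k)=e^{-k^2\sigma^2/2}$ and a stopping history independent of $\bm r$. With
$x=p_T^2\sigma^2/2$ we have
\[
\tilde\B=\B_0e^{-x},\qquad \E=\frac{Ze}{2\pi r}\big(1-e^{-r^2/2\sigma^2}\big).
\]
The integral
\[
\int_0^\infty\frac{\dd r}r\,J_2(pr)\,e^{-\lambda r^2}
=\frac12-\frac{2\lambda}{p^2}\big(1-e^{-p^2/4\lambda}\big)
\]
gives $K=2Z^2\alpha\,(e^{-x/2}-e^{-x})/x$. It follows that
\[
\int_0^\infty\!\dd x\,Ke^{-x}=2Z^2\alpha\ln\frac43,\qquad
\int_0^\infty\!\dd x\,K^2=4Z^4\alpha^2\ln\frac{32}{27}.
\]
We integrate Eq.~(\ref{central}) over $\bm p_T$ and over $|\cos\theta|<c_0$.
With $\Lambda=(2\,\mathrm{artanh}\,c_0-c_0)\ln(32/27)$, the photon fusion yield
is
\[
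\frac{\dd N_{\gamma\gamma}}{\dd M\,\dd y}
=\frac{16(Z\alpha)^4\Lambda}{\pi^2\sigma^2M^3}.
\]
At given $M$ and $y$ the other two terms, relative to it, are
\begin{equation}\label{ratios}
\frac{N_{\rm odd}}{N_{\gamma\gamma}}=\frac{c_0^2\ln(4/3)}{2\pi\Lambda}\,
\frac{\im\B_0}{Z^2\alpha},\qquad
\frac{N_{\rm br}}{N_{\gamma\gamma}}=\frac{c_0-c_0^3/3}{64\Lambda}\,
\frac{|\B_0|^2}{(Z^2\alpha)^2}.
\end{equation}
For $c_0=1/2$ the coefficients are 0.113 and 0.070. For gold,
$Z^2\alpha=45.5$.

Let the net charge be distributed symmetrically in rapidity, with a wide
central plateau of height $q=\dd Q/\dd y$. Eq.~(\ref{DI}) then gives
$\int\dd^2r\,\Delta I_y=-2qy$, and for gold with $c_0=1/2$
\begin{equation}\label{num}
\int\frac{\dd M}M\,\frac{N_{\rm odd}}{N_{\gamma\gamma}}
\simeq-7.8\cdot10^{-3}\,q\,y .
\end{equation}
For the illustrative values $q=6$ and $y=0.5$ this is $-2.3\%$. An amplitude of
the corresponding size, $|\B_0|=6$, raises the coherent yield by only $0.12\%$.
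The asymmetry is odd in $y$ and has a definite integrated sign. Its position in
mass measures the stopping time: if the current relaxes as $e^{-t/\tau}$, then
$\im\B_0\propto M\tau/(1+M^2\tau^2)$, which peaks at $M=1/\tau$.

Finally consider the meson field itself. If the baryons stop in a time much
shorter than $1/M$, then $a$ is real and independent of $M$, and
$\im\B=a\,\im G$. A constant $G$ then gives no asymmetry, so the signal comes
entirely from the meson field. For Eq.~(\ref{G}) with constant $\Gamma$,
\begin{equation}\label{pole}
\int_0^\infty\frac{\dd M}M\,\im G=
\int_0^\infty\frac{\kappa\,m_\omega^2\Gamma\,\dd M}
{(m_\omega^2-M^2)^2+M^2\Gamma^2}=\frac\pi2\,\kappa .
\end{equation}
The integrated asymmetry from the $\omega$ pole is thus independent of the
in-medium mass and width. The yield is sensitive to both~\cite{M1}, and its
pole part falls as $1/\Gamma$. A net-baryon plateau of height 15 and
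$\kappa=0.805$ give $-4.7\%$ at $y=0.5$. The rest of the sum rule, proportional
to $G_0-\kappa$, lies at masses of the order of the inverse stopping time.

\section*{4.~Summary}

We have extended the collective bremsstrahlung mechanism from prescribed rigid
trajectories to arbitrary causal longitudinal motion. For monotonic
deceleration the yield at a given mass and rapidity can take any value between
zero and the bound~(\ref{bound}). The complete coherent
distribution~(\ref{main}) also contains the interference with photon fusion.
This charge-odd term is linear in the mean current, and single-photon hadronic
sources do not contribute to it. For thin nuclei its mass integral is fixed by
the stopped charge, and its shape determines the history of the current.

The distribution rests on the leading-power factorization~(\ref{fact}), and we
have not calculated the corrections in $1/MR$. The $p_T$-differential formulae
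also neglect Coulomb and radiative smearing. The numerical asymmetries are
evaluations of closed formulae for an idealized geometry. Whether they can be
measured above the charge-even background requires a separate experimental
study.

\end{document}
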